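\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Classification of Ultimate Signs\\
of Second-Order Holonomic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the real solutions of $f(n+2)=P(n)f(n+1)+Q(n)f(n)$, where $P$ and $Q$
are rational functions. Hagihara and Kawamura found all the periodic patterns
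into which the signs of $f(n)$ can settle, and described the set of initial
values leading to each pattern. We give a short and self-contained proof of
their theorem in full, including the initial values on the boundaries of these
sets. After a positive rescaling of $f$, the non-elliptic cases follow by
induction. In the elliptic cases, one step of the recurrence is a rotation of
the plane followed by a small stretch, and all the claims follow by adding up
the angles.
\end{abstract}

\section{Introduction}

We write $\N=\{0,1,2,\dots\}$. This paper concerns \emph{second-order holonomic
sequences}, the real sequences $f=\{f(n)\}_{n\in\N}$ that obey a recurrence
\begin{equation}\label{eq:rec}
f(n+2)=P(n)f(n+1)+Q(n)f(n)
\end{equation}
with rational functions $P,Q\in\R(x)$ as coefficients. Questions such as whether
$f$ has a zero, or whether all its terms are positive, lead one to ask how the
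signs of $f(n)$ behave in the long run.

\begin{definition}
A word $(c_0,\dots,c_{\tau-1})$ over $\{+,-,0\}$, where $\tau\geq1$, is an
\emph{ultimate sign} of a real sequence $f$ if $\sgn f(n)=c_{n\bmod\tau}$ for
all large $n$.
\end{definition}

Neumann, Ouaknine and Worrell \cite{NOW21} determined the ultimate signs for a
class of polynomial coefficients. Hagihara and Kawamura \cite{HK25} did so for
all $P$ and $Q$, and showed how the plane of initial values is divided among the
ultimate signs (Theorem~\ref{thm:main} below). To our knowledge, theirs is the
only previous proof of the whole statement. It rests on eight lemmas. For each
candidate period $\tau$, it expresses $f(n+\tau)$ through $f(n)$ and $f(n+1)$,
computes the degrees and signs of the resulting coefficients, and transforms the
relation into a recurrence of order $\tau$, for which a convergence theory is
developed. The periods $1$ and $2$ need further arguments.

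Our contribution is a simpler proof of the same theorem. It uses only calculus,
and never leaves recurrences of order two. We first rescale $f$, once and for
all periods, so that \eqref{eq:rec} becomes $u(n+1)=b(n)u(n)\pm u(n-1)$ with $b$
monotone. In the elliptic cases, which are the difficult ones, we then attach to
each solution a phase that determines its signs. A single formula,
\eqref{eq:step} below, describes how this phase moves. It shows which ultimate
signs occur, to which side each boundary belongs, and why there is no ultimate
sign in the remaining elliptic cases. The critical constant $-\frac1{16}$ of the
classification comes out of it too. The algorithmic results of \cite{HK25} are
not treated here.

\paragraph*{Related work}

The tools have classical origins. The phase is a variant of the Pr\"ufer angle
\cite{Pru26}, whose discrete form is standard in spectral theory \cite{KLS98}.
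Letting the reference angle vary with $n$ is the idea of the Liouville--Green
(WKB) method; see Kooman \cite{Koo07} for asymptotics of second-order
recurrences. The rescaling is an equivalence transformation of continued
fractions \cite{LW08}, and its case with the plus sign also appears in
\cite{HK25}. What we add is a choice of the rescaling that makes $b$ monotone,
and the observation that one phase estimate then settles every elliptic case.

Several pieces of the theorem have older counterparts. The dichotomy between
Parts (I) and (II) corresponds to the Seidel--Stern theorem
\cite[Theorem~3.14]{LW08}. The constant $-\frac1{16}$ is that of the discrete
Kneser criterion \cite{LT04} and of Kooman's convergence criterion \cite{Koo91}.
Summable perturbations of elliptic continued fractions are studied in
\cite{Gil73,BM07}. None of these results is assumed below.

Outside the elliptic cases we stay close to earlier arguments. Part (II)
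contrasts a bounded and an unbounded solution, as in \cite{HK25}. Part (III) is
the comparison of ratios used in \cite{KKL21,HK25}, with $\sqrt n-1$ in place of
a comparison sequence involving logarithms; Hagihara \cite{Hag26} has shown that
a rational comparison ratio works as well. In Part (IV), the device of sending a
solution to its limit by an injective linear map is also taken from \cite{HK25}.

\section{Results}

Throughout, $P,Q\in\R(x)$ have neither zeros nor poles in $\N$, and $P(n)>0$ for
large $n$. These are the hypotheses of \cite{HK25}. (If $P(n)<0$ for large $n$,
one passes to $(-1)^nf(n)$.) A sequence satisfying \eqref{eq:rec} for all
$n\in\N$ is called \emph{$(P,Q)$-holonomic}, and $(f(0),f(1))$ is its
\emph{initial value}. Put
\[
R(x):=\frac{Q(x)}{P(x)P(x-1)},\qquad d:=\deg R,
\]
so that $|R(x)|=\Theta(x^d)$. When $d\leq0$, we expand
$R(x)=\alpha_0+\alpha_1x^{-1}+\alpha_2x^{-2}+O(x^{-3})$.

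\begin{definition}[\cite{HK25}]\label{def:types}
The \emph{type} of $(P,Q)$ is defined as follows.
\begin{itemize}
\item If $R$ is eventually positive, the type is \emph{loxodromic}. It is
\emph{$\infty$-$O$ loxodromic} for $d>2$ and \emph{$\infty$-$\Omega$ loxodromic}
for $d\leq2$.
\item If $R$ is eventually negative, $d\leq0$, and
$(\alpha_0,\alpha_1,\alpha_2)\geq(-\frac14,0,-\frac1{16})$ lexicographically,
the type is \emph{hyperbolic}.
\item In all other cases the type is \emph{elliptic}. There is then a unique
$\theta\in[0,\frac12]$ with
\[
\lim_{x\to\infty}R(x)=-\frac1{4\cos^2\theta\pi},
\]
where $\theta=\frac12$ stands for the limit $-\infty$. The type is
\emph{$\theta$-$O$ elliptic} if $\theta\in\Q\cap(0,\frac12)$ and $\alpha_1=0$,
or if $\theta=\frac12$ and $d>2$. Otherwise it is \emph{$\Q$-$\Omega$ elliptic}.
\end{itemize}
\end{definition}

For a word $s$, let $I(s)$ be the set of non-zero initial values whose
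$(P,Q)$-holonomic sequence has the ultimate sign $s$, and let $J(s)$ be its
intersection with the unit circle $S^1$. For coprime positive integers $k$, $r$
and for $j=0,\dots,2r-1$, define the words
\[
s_j:=\Bigl(\sgn\sin\frac{j-nk+1/2}{r}\pi\Bigr)_{0\leq n<\ell},\qquad
t_j:=\Bigl(\sgn\sin\frac{j-nk}{r}\pi\Bigr)_{0\leq n<\ell},
\]
where $\ell=r$ for even $k$ and $\ell=2r$ for odd $k$. Both expressions have
period $\ell$ in $n$. The index $j$ is read modulo $2r$.

\begin{theorem}[{\cite[Theorem~5 of the full version]{HK25}}]\label{thm:main}
\leavevmode
\begin{enumerate}[(I)]
\item For the $\infty$-$O$ loxodromic type, $S^1$ is the disjoint union of the
non-empty open intervals $J(+)$, $J(-)$ and the closed intervals $J(+,-)$,
$J(-,+)$, and the latter two have non-empty interiors.
\item For the $\infty$-$\Omega$ loxodromic type, $S^1$ is the disjoint union of
the non-empty open intervals $J(+)$, $J(-)$ and the singletons $J(+,-)$,
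$J(-,+)$.
\item For the hyperbolic type, $S^1$ is the disjoint union of the half-open
intervals $J(+)$ and $J(-)$.
\item For the $\frac kr$-$O$ elliptic type, with $k$ and $r$ coprime, there are
two cases.
\begin{itemize}
\item If $R$ is constant, $S^1$ is the disjoint union of
$J(t_0),J(s_0),\dots,J(t_{2r-1}),J(s_{2r-1})$, in this cyclic order for one of
the two orientations. Each $J(t_j)$ is a singleton and each $J(s_j)$ is a
non-empty open interval.
\item If $R$ is not constant, $S^1$ is the disjoint union of the non-empty
half-open intervals $J(s_0),\dots,J(s_{2r-1})$, in this cyclic order. The common
endpoint of $J(s_j)$ and $J(s_{j+1})$ lies in $J(s_{j+1})$ if $R$ is eventually
increasing, and in $J(s_j)$ if $R$ is eventually decreasing.
\end{itemize}
\item For the $\Q$-$\Omega$ elliptic type, the zero sequence is the only
$(P,Q)$-holonomic sequence with an ultimate sign.
\end{enumerate}
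\end{theorem}

\begin{example}
Take $P=1$ and $Q(x)=-1-(x+1)^{-m}$ with an integer $m\geq1$, so that
$\theta=\frac13$. For $m\geq2$, the ultimate signs are the six cyclic shifts of
$(+,+,+,-,-,-)$. For $m=1$, no non-zero solution has an ultimate sign. The proof
will show why: $f(n)$ has the sign of $\sin(\psi(n)-n\pi/3)$ for a phase $\psi$
whose increments are of order $n^{-m}$, and this phase comes to rest exactly when
$m\geq2$.
\end{example}

\section{Proof of the Main Result}

Section~\ref{sec:main} states three lemmas and derives Theorem~\ref{thm:main}
from them. The lemmas are proved in Section~\ref{sec:lemmas}. We work with
indices $n\geq N$, and enlarge $N$ whenever convenient.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the rescaling. Let $\sigma\in\{1,-1\}$ be the eventual sign of
$R$, and put $\rho(n):=|R(n)|^{-1/2}$. ``Between'' always includes the
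endpoints.

\begin{lemma}\label{lem:normal}
There are positive sequences $T$ and $b$, with $b(n)$ between $\rho(n-1)$ and
$\rho(n)$, such that the substitution $f(n)=T(n)u(n)$ turns \eqref{eq:rec} into
\begin{equation}\label{eq:normal}
u(n+1)=b(n)u(n)+\sigma u(n-1)\qquad(n>N).
\end{equation}
\end{lemma}

From now on, a \emph{solution} is a real solution $u$ of \eqref{eq:normal}. It
has the same signs as the corresponding $f$. Since $Q$ has no zeros in $\N$, the
map $(f(0),f(1))\mapsto(u(m),u(m+1))$ is a linear automorphism of $\R^2$ for each
$m\geq N$, so we identify solutions with initial values. In particular, a
non-zero solution has no two consecutive zeros. If $s$ has a non-zero letter,
then $I(s)$ is a convex cone without the origin, so $J(s)$ is an interval
(possibly empty). Moreover, $J(-s)=-J(s)$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (I) and (II)]
Here $\sigma=1$. If a non-zero solution has $u(m)u(m+1)\geq0$ for some
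$m\geq N$, then by \eqref{eq:normal} it has the ultimate sign $(+)$ or $(-)$.
Otherwise its signs alternate strictly from $N$ on. So the four sets in the
statement partition $S^1$. The set $J(+)$ is non-empty and open, because it is
given by the condition that $u(m),u(m+1)>0$ for some $m\geq N$. The set $J(+,-)$
is closed, because it is given by the condition that $g(n):=(-1)^nu(n)\geq0$ for
all $n\geq N$. It is non-empty, since otherwise $J(+)$ and $J(-)$ would
disconnect $S^1$. To find its size, note that
\begin{equation}\label{eq:alt}
g(n+1)=g(n-1)-b(n)g(n),\qquad b(n)=\Theta(n^{-d/2}).
\end{equation}

If $d>2$, choose $m\geq N$ with $\sum_{l>m}b(l)<\frac12$. Whenever
$g(m),g(m+1)\in(\frac12,1)$, induction on \eqref{eq:alt} gives
\[
0<\tfrac12-\sum_{m<l<n}b(l)<g(n)<1\qquad(n\geq m).
\]
Thus $I(+,-)$ contains a non-empty open set.

If $d\leq2$, then $\sum b(n)=\infty$. The solution with $u(N)=u(N+1)=1$
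satisfies $u(n)\geq1$ and hence $u(n+1)\geq u(n-1)+b(n)$, so it is unbounded.
Every solution in $I(+,-)$ is bounded, as $0\leq g(n+1)\leq g(n-1)$. Therefore
$I(+,-)$ does not span the plane, and $J(+,-)$ is a singleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (III)]
Here $\sigma=-1$ and $|R(n)|\leq\frac14+\frac1{16n^2}+O(n^{-3})$, which gives
$b(n)\geq2-\frac1{4n^2}-O(n^{-3})$. The sequence $v(n):=\sqrt n-1$ is positive
for $n\geq2$, and for large $n$ it satisfies
\[
\frac{v(n+1)+v(n-1)}{v(n)}=2-\frac1{4n^2}-\frac1{4n^{5/2}}+O(n^{-3})\leq b(n).
\]
Enlarge $N$ accordingly. For $n>N$, the condition
\begin{equation}\label{eq:trap}
u(n)>0\quad\text{and}\quad\frac{u(n-1)}{u(n)}\leq\frac{v(n-1)}{v(n)}
\end{equation}
passes from $n$ to $n+1$, because it implies
$\frac{u(n+1)}{u(n)}=b(n)-\frac{u(n-1)}{u(n)}\geq\frac{v(n+1)}{v(n)}>0$.

A non-zero solution either keeps one strict sign from $N$ on, or has
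$u(n)\neq0$ and $u(n-1)u(n)\leq0$ for some $n>N$. In the second case, $u$ or
$-u$ satisfies \eqref{eq:trap} at $n$, and so stays positive. Hence the
antipodal intervals $J(+)$ and $J(-)$ partition $S^1$, which forces them to be
half-open semicircles.
\end{proof}

In the elliptic cases $\sigma=-1$, and we write $b(n)$ as twice the cosine of an
angle. The next lemma restates Definition~\ref{def:types} in terms of that
angle.

\begin{lemma}\label{lem:angle}
Let $(P,Q)$ be elliptic. For large $n$ we have $b(n)=2\cos\omega(n)$ with a
monotone sequence $\omega(n)\in(0,\frac\pi2)$. Put
$\varepsilon(n):=\theta\pi-\omega(n)$. If $R$ is constant, then $\theta>0$ and
$\varepsilon=0$. Otherwise $\varepsilon(n)\sim Cn^{-a}$ with $a>0$, where $C<0$
if $R$ is eventually increasing and $C>0$ if $R$ is eventually decreasing.
Furthermore:
\begin{enumerate}[(1)]
\item If $\theta>0$, the type is $\theta$-$O$ elliptic exactly when
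$\theta\in\Q$ and $\sum|\varepsilon(n)|<\infty$.
\item If $\theta=0$, then either $a=\frac12$ and $C<0$, or $a=1$ and
$C<-\frac12$.
\end{enumerate}
\end{lemma}

To a non-zero solution $u$ we attach the non-zero complex numbers
\begin{equation}\label{eq:w}
w(n):=e^{\iu n\theta\pi}\bigl(u(n-1)-e^{-\iu\omega(n)}u(n)\bigr).
\end{equation}
The imaginary part of the bracket is $u(n)\sin\omega(n)$. So, for any argument
$\psi(n)$ of $w(n)$,
\begin{equation}\label{eq:sign}
\sgn u(n)=\sgn\sin\bigl(\psi(n)-n\theta\pi\bigr).
\end{equation}
We call $\psi$ the \emph{phase}. The last lemma says how it moves.

\begin{lemma}\label{lem:phase}
The arguments $\psi(n)$ can be chosen so that $\psi(n+1)-\psi(n)\to0$ and the
following hold.
\begin{enumerate}[(1)]
\item If $\theta>0$, then $\psi(n+1)-\psi(n)=(1+o(1))\varepsilon(n)$ and
$|w(n+1)/w(n)|=1+O(|\varepsilon(n)|)$.
\item If $\theta=0$, then $\psi(n)\to-\infty$.
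\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (IV)]
We have $\theta=\frac kr>0$ and $\sum|\varepsilon(n)|<\infty$ by
Lemma~\ref{lem:angle}~(1). By Lemma~\ref{lem:phase}~(1), for each $u\neq0$ the
phase converges and $|w(n)|$ has a positive limit. Thus $L(u):=\lim w(n)$ exists
and is non-zero. With $L(0):=0$, the map $L\colon\R^2\to\C$ is real-linear by
\eqref{eq:w}. It is injective, hence an isomorphism.

Let $H_j\subseteq\C\setminus\{0\}$ be the ray of argument $j\pi/r$, and $D_j$
the open sector from $H_j$ to $H_{j+1}$. As $k$ and $r$ are coprime, the lines
$\{\zeta\mid\im(e^{-\iu n\theta\pi}\zeta)=0\}$, $n\in\N$, are precisely the $r$
lines containing these rays. So the pattern
$n\mapsto\sgn\im(e^{-\iu n\theta\pi}\zeta)$ is $s_j$ for all $\zeta\in D_j$ and
$t_j$ for all $\zeta\in H_j$. These $4r$ patterns are distinct, since any two of
the rays and sectors differ in their position relative to one of the lines. By
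\eqref{eq:sign}, $u$ has the ultimate sign $s_j$ (resp.\ $t_j$) if $w(n)$
eventually stays in $D_j$ (resp.\ $H_j$). Lemmas~\ref{lem:angle} and
\ref{lem:phase}~(1) tell us where it stays.
\begin{itemize}
\item If $R$ is constant, $\psi$ is eventually constant. Hence
$I(t_j)=L^{-1}(H_j)$ and $I(s_j)=L^{-1}(D_j)$.
\item If $R$ is eventually increasing, $\psi$ eventually decreases strictly to
its limit. Hence $I(s_j)=L^{-1}(H_j\cup D_j)$.
\item If $R$ is eventually decreasing, $\psi$ eventually increases strictly to
its limit. Hence $I(s_j)=L^{-1}(D_j\cup H_{j+1})$.
\end{itemize}
A linear isomorphism preserves the cyclic order of rays up to orientation, so
these are the partitions claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (V)]
Suppose that a non-zero solution $u$ has an ultimate sign of length $\tau$.
Doubling $\tau$ if necessary, we may assume that $\tau\theta$ is not an odd
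integer. Then $\tau\theta\pi\equiv\delta\pmod{2\pi}$ for some $\delta$ with
$|\delta|<\pi$. Put $y(l):=\psi(l\tau)-l\delta$. By \eqref{eq:sign},
$\sgn\sin y(l)=\sgn u(l\tau)$ is eventually constant, and by
Lemma~\ref{lem:phase}, $y(l+1)-y(l)\to-\delta$.

We claim that $y(l)$ tends to $\infty$ or $-\infty$. This is clear if
$\delta\neq0$. If $\delta=0$, then $\theta$ is rational. For $\theta=0$, the
claim is Lemma~\ref{lem:phase}~(2). For $\theta>0$, Lemma~\ref{lem:angle} shows
that $\sum\varepsilon(n)$ diverges and that its terms eventually have one sign,
so the claim follows from Lemma~\ref{lem:phase}~(1).

The steps of $y$ are eventually shorter than $\pi$. So on its way to infinity,
$y$ enters every sufficiently distant interval $(j\pi,(j+1)\pi)$ on that side.
Then $\sin y(l)$ takes both signs infinitely often, a contradiction.
\end{proof}

\subsection{Proof of the lemmas}\label{sec:lemmas}

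\begin{proof}[Proof of Lemma~\ref{lem:normal}]
The rational function $R(x-1)/R(x)$ tends to $1$ and is eventually monotone.
Hence $\gamma(n):=\log(\rho(n)/\rho(n-1))$ eventually tends monotonically to
$0$. By the alternating series test,
\[
\eta(n):=\gamma(n)-\gamma(n+1)+\gamma(n+2)-\dotsb
\]
converges and lies between $0$ and $\gamma(n)$. So $b(n):=\rho(n-1)e^{\eta(n)}$
lies between $\rho(n-1)$ and $\rho(n)$. From $\eta(n)+\eta(n+1)=\gamma(n)$ we
get $b(n)b(n+1)=\rho(n)^2$.

Set $T(N):=1$ and $T(n+1):=P(n-1)T(n)/b(n)$, which is positive if $N$ is large.
Divide $f(n+1)=P(n-1)f(n)+Q(n-1)f(n-1)$ by $T(n+1)$. The coefficient of $u(n)$
is then $b(n)$, and that of $u(n-1)$ is
$R(n-1)b(n-1)b(n)=R(n-1)\rho(n-1)^2=\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
For elliptic $(P,Q)$ we have $R(n)<-\frac14$ for large $n$. Thus
$\rho(n)=2\cos\varphi(n)$ with $\varphi(n)\in(0,\frac\pi2)$, or equivalently,
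\[
\tan^2\varphi(n)=-4R(n)-1.
\]
The sequence $\varphi$ tends to $\theta\pi$, and is eventually monotone in the
direction opposite to $R$. By Lemma~\ref{lem:normal}, $b(n)=2\cos\omega(n)$ with
$\omega(n)$ between $\varphi(n-1)$ and $\varphi(n)$. This gives the monotonicity
of $\omega$, the sign of $\varepsilon$, and the assertion for constant $R$. For
non-constant $R$, it reduces the asymptotics of $\varepsilon(n)$ to those of
$\theta\pi-\varphi(n)$, which are as follows.
\begin{itemize}
\item If $\theta=\frac12$, then
$\frac\pi2-\varphi(n)\sim\cot\varphi(n)\sim\frac12|R(n)|^{-1/2}$. So
$a=\frac d2$, and $a>1$ exactly when $d>2$.
\item If $0<\theta<\frac12$, then $\tan^2$ has a positive derivative at
$\theta\pi$, so $\theta\pi-\varphi(n)\sim c\,(R(n)-\alpha_0)$ for some $c>0$.
Hence $a=-\deg(R-\alpha_0)$, and $a>1$ exactly when $\alpha_1=0$.
\item If $\theta=0$, then
$\varphi(n)^2\sim-4R(n)-1=-4\alpha_1n^{-1}-4\alpha_2n^{-2}+O(n^{-3})$. As the
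type is not hyperbolic, either $\alpha_1<0$, or $\alpha_1=0$ and
$-4\alpha_2>\frac14$. These are the two alternatives in (2).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Write $w(n)=e^{\iu(n\theta\pi-\omega(n)/2)}z(n)$, so that
\[
z(n)=\bigl(u(n-1)-u(n)\bigr)\cos\tfrac{\omega(n)}2
+\iu\bigl(u(n-1)+u(n)\bigr)\sin\tfrac{\omega(n)}2.
\]
The recurrence \eqref{eq:normal} can be written as
$u(n-1)-e^{-\iu\omega(n)}u(n)=e^{\iu\omega(n)}u(n)-u(n+1)$. Multiplying it by
$e^{-\iu\omega(n)/2}$ gives
\[
e^{-\iu\omega(n)}z(n)=\bigl(u(n)-u(n+1)\bigr)\cos\tfrac{\omega(n)}2
+\iu\bigl(u(n)+u(n+1)\bigr)\sin\tfrac{\omega(n)}2.
\]
Compare the two displays. To obtain $z(n+1)$, we rotate $z(n)$ by $-\omega(n)$,
and then multiply the real and imaginary parts respectively by
\[
\lambda(n):=\frac{\cos(\omega(n+1)/2)}{\cos(\omega(n)/2)}
\quad\text{and}\quad
\mu(n):=\frac{\sin(\omega(n+1)/2)}{\sin(\omega(n)/2)}.
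\]
Let $\xi(n):=z(n+1)/(e^{-\iu\omega(n)}z(n))$ be the effect of this stretch, and
let $\Arg$ denote the principal argument. Then
\begin{equation}\label{eq:stretch}
|\xi(n)-1|\leq\max\{|\lambda(n)-1|,|\mu(n)-1|\},\qquad
|\Arg\xi(n)|\leq\frac12\Bigl|\log\frac{\mu(n)}{\lambda(n)}\Bigr|.
\end{equation}
The first bound is immediate. The second holds because, for real
$(X,Y)\neq(0,0)$,
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\arg(X+\iu e^tY)\Bigr|
=\frac{|X|\,e^t|Y|}{X^2+e^{2t}Y^2}\leq\frac12.
\]
Returning to $w$, we have
$w(n+1)/w(n)=e^{\iu(\varepsilon(n)+\varepsilon(n+1))/2}\,\xi(n)$. We may
therefore choose the arguments so that
\begin{equation}\label{eq:step}
\psi(n+1)-\psi(n)=\frac{\varepsilon(n)+\varepsilon(n+1)}2+\Arg\xi(n).
\end{equation}
By Lemma~\ref{lem:angle}, $\varepsilon(n)\to0$ and $\omega(n+1)/\omega(n)\to1$.
Hence $\lambda(n),\mu(n)\to1$, and \eqref{eq:step} tends to $0$.

(1) If $\theta>0$, then $\omega(n)/2$ has a limit in $(0,\frac\pi4]$. So
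$\lambda(n)$, $\mu(n)$, and by \eqref{eq:stretch} also $\xi(n)$, are
$1+O(|\varepsilon(n+1)-\varepsilon(n)|)$. Both claims now follow from
$\varepsilon(n+1)=(1+o(1))\varepsilon(n)$, which holds by
Lemma~\ref{lem:angle}.

(2) If $\theta=0$, then $\omega(n)=-\varepsilon(n)\sim|C|n^{-a}$ is decreasing.
Since $\mu(n)/\lambda(n)=\tan\frac{\omega(n+1)}2\big/\tan\frac{\omega(n)}2$,
the bounds \eqref{eq:stretch} on $\Arg\xi(n)$ telescope. Summing
\eqref{eq:step}, we obtain
\[
\psi(n)\leq\sum_{N\leq l<n}\varepsilon(l)-\frac12\log\tan\frac{\omega(n)}2+O(1)
=\sum_{N\leq l<n}\varepsilon(l)+\frac a2\log n+O(1).
\]
The right-hand side is $(2C+o(1))\sqrt n$ if $a=\frac12$, and
$(C+\frac12+o(1))\log n$ if $a=1$. In either case it tends to $-\infty$ by
Lemma~\ref{lem:angle}~(2).
\end{proof}

The last step explains the constant in Definition~\ref{def:types}. When
$(\alpha_0,\alpha_1)=(-\frac14,0)$ and $\alpha_2<0$, the rotations turn the phase
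by about $2\sqrt{-\alpha_2}\,\log n$ in total, and the stretches can undo at most
about $\frac12\log n$. The first amount is the larger one precisely when
$\alpha_2<-\frac1{16}$.

\end{document}
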